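\documentclass[final,1p,number,nopreprintline]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\biboptions{numbers,square,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}
\title{A short proof of Fuglede's conjecture for cyclic groups of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of a theorem of Tan and Zhang: for
square-free $N$, an $m$-element subset of $\Z_N$ is spectral if and only if
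it is a tile, and this happens exactly when $m\mid N$ and the set meets every
residue class modulo $m$. As in their work, the primes not dividing $m$ are
removed from the modulus one at a time. Here the removal rests on one
congruence for a determinant and on the identity $G_0=G_1G_2^{-1}G_1$ between
three weighted Gram matrices. These replace the quadratic block relations,
the $p$-adic descent, and the parity argument of the original proof.
\end{abstract}
\begin{keyword}
Fuglede's conjecture \sep spectral sets \sep tilings \sep
cyclic groups \sep Hadamard matrices
\MSC[2020]{Primary 05B45; Secondary 43A40, 15B34}
\end{keyword}
\end{frontmatter}

\section{Introduction}

Fuglede's conjecture relates a geometric property of a set to an analytic
one. A bounded set $\Omega\subset\R^d$ of positive measure is a \emph{tile}
if some family of its translates partitions $\R^d$ up to a null set, and it
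is \emph{spectral} if some family of exponentials
$e^{2\pi i\langle\lambda,x\rangle}$ is an orthogonal basis of $L^2(\Omega)$.
In 1974 Fuglede~\cite{Fuglede} conjectured that the two classes of sets
coincide.

The first counterexample, a spectral set in $\R^5$ that is not a tile, is due
to Tao~\cite{Tao}. Work of Kolountzakis and Matolcsi~\cite{KM,KMTiles} and of
Farkas, Matolcsi, and M\'ora~\cite{FMM} showed that both implications fail
from dimension three onwards, and a preprint of T.~Zhang~\cite{ZhangPlane}
reaches the plane. On the positive side, Lev and Matolcsi~\cite{LM} settled
the case of convex bodies.

\subsection{The cyclic conjecture}

Let $\Z_N=\Z/N\Z$, and let $A\subseteq\Z_N$ have $m\ge1$ elements. We say
that $A$ is a \emph{tile}, with \emph{complement} $B$, if $(a,b)\mapsto a+b$
is a bijection from $A\times B$ to $\Z_N$; in symbols, $A\oplus B=\Z_N$. A
square matrix $F$ of order $m$ with entries of modulus one is
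\emph{Hadamard} if $FF^*=mI$. We say that $A$ is \emph{spectral}, with
\emph{spectrum} $\Lambda\subseteq\Z_N$, if $|\Lambda|=m$ and the matrix
\[
 \bigl(e^{2\pi i a\lambda/N}\bigr)_{a\in A,\,\lambda\in\Lambda}
\]
is Hadamard. The cyclic form of the conjecture predicts that tiles and
spectral sets in $\Z_N$ are the same.

By the reductions of Dutkay and Lai~\cite{DL} and the rationality theorem in
a preprint of Fu and Song~\cite{FS}, this prediction for all $N$ is
equivalent to the conjecture on the real line. It is known for prime
powers~\cite{Laba} and for orders $p^aq$~\cite{MK}. Recent preprints of Song
and Wang~\cite{SW} and of Fan and Kiss~\cite{FK} treat all orders $p^aq^b$.

\subsection{Square-free orders}

When $N$ is square-free, the tiles are described by Tijdeman's dilation
theorem~\cite{Tijdeman,CM}: a tile with $m$ elements is a complete residue
system modulo $m$. This consequence was noted by \L aba and Meyerowitz in the
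discussion of~\cite{TaoNotes}; see also~\cite[Proposition~4.1]{Shi}.

Spectral sets took longer. Shi~\cite{Shi} handled three prime factors, and
Kiss, Malikiosis, Somlai, and Vizer~\cite{KMSV} handled four.
Somlai~\cite{Somlai} allowed any number of prime factors, provided that they
grow rapidly. The general case was then proved by Tan and Zhang~\cite{TZ}.
They showed that an odd prime dividing $N$ but not $m$ can be deleted from
the modulus without destroying spectrality. For this they split the rows and
the columns of the character matrix into residue classes, derive a quadratic
equation for the common off-diagonal part of the resulting Gram matrices, and
conclude that this part is divisible by every power of the prime. The prime
$2$ requires an additional argument.

\subsection{Main result}

Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Tan--Zhang {\cite[Theorem~1.1]{TZ}}]\label{thm:main}
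Suppose that $N\ge1$ is square-free and that $A\subseteq\Z_N$ has $m\ge1$
elements. Then these three conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.3em]
\item $A$ is spectral;
\item $A$ is a tile;
\item $m$ divides $N$, and $A$ has exactly one element in each residue class
modulo~$m$.
\end{enumerate}
In that case $m\Z_N$ is a complement of $A$, and $(N/m)\Z_N$ is a spectrum
of $A$.
\end{theorem}

The simplification concerns the hard implication (1)$\Rightarrow$(3). The
remaining implications are classical, and we include their proofs. Apart
from basic algebra, we use only the irreducibility of the cyclotomic
polynomials over $\Q$.

\subsection{Proof strategy}

Let $p$ be a prime dividing $N$ but not $m$, and let $W$ be the entrywise
$p$th power of the Hadamard matrix of $A$. A determinant computation modulo
$p$ shows that $W$ is invertible (Lemma~\ref{lem:invertible}). We then
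consider
\[
 G_k=WD^kW^*,\qquad D=\diag(e^{2\pi i\lambda/p})_{\lambda\in\Lambda}.
\]
For odd $p$, Galois conjugation shows that $G_1$ and $G_2$ are block diagonal
with respect to the residue classes of $A$ modulo $p$. Hence so is
$WW^*=G_1G_2^{-1}G_1$, and it follows at once that $W$ is Hadamard
(Theorem~\ref{thm:remove}). In Section~\ref{sec:main} we remove the primes in
decreasing order. At the last step invertibility alone is enough, so the
prime $2$ needs no argument of its own.

The plan of removing primes, the statement of Theorem~\ref{thm:remove}, and
the grouping of rows modulo $p$ are due to Tan and Zhang~\cite{TZ}. The
vanishing rule~\eqref{eq:rule} is a Fourier-transformed version of their
coefficient comparison. Reducing a determinant of roots of unity modulo a
prime is a familiar device from work on Chebotar\"ev's
theorem~\cite{Frenkel,CLMP}, and matrices of the same shape as $G_k$ occur as
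the local translation matrices of Dutkay and Jorgensen~\cite{DJ}. Our
contribution is to establish invertibility first, after which the
identity~\eqref{eq:identity} takes the place of the rigidity
lemma~\cite[Lemma~2.2]{TZ}.

\section{Removing a prime from the modulus}\label{sec:remove}

Throughout this section, $A$ and $\Lambda$ are fixed sets of $m\ge1$
nonnegative integers each, $n$ is a positive integer, and
\[
 \zeta_d=e^{2\pi i/d},\qquad
 F_d=\bigl(\zeta_d^{a\lambda}\bigr)_{a\in A,\,\lambda\in\Lambda}
 \qquad(d\ge1).
\]
Only the modulus $d$ will vary.

\begin{lemma}[Invertibility]\label{lem:invertible}
Let $p$ be a prime with $p\nmid m$. If $F_{np}$ is Hadamard, then $F_n$ is
invertible.
\end{lemma}
\begin{proof}
Put $R=\Z[\zeta_{np}]$ and $\delta=\det F_{np}$, so that
$\delta,\bar\delta\in R$ and $\delta\bar\delta=m^m$. The entries of $F_n$ are
the $p$th powers of those of $F_{np}$, and $x\mapsto x^p$ is a ring
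endomorphism of $R/pR$. Therefore
\[
 \det F_n\equiv\delta^p\pmod{pR}.
\]
If $\det F_n=0$, then $m^{mp}=\delta^p\bar\delta^p\in pR\cap\Z=p\Z$, contrary
to $p\nmid m$.
\end{proof}

\begin{theorem}[Removal of an odd prime]\label{thm:remove}
Let $p$ be an odd prime with $p\nmid nm$. If $F_{np}$ is Hadamard, then so is
$F_n$.
\end{theorem}
\begin{proof}
Put $f(z)=\sum_{\lambda\in\Lambda}z^\lambda$ and
$D=\diag(\zeta_p^\lambda)_{\lambda\in\Lambda}$. For $k\in\Z$ define
\[
 G_k=F_nD^kF_n^*,\qquad\text{so that}\qquad
 (G_k)_{aa'}=f\bigl(\zeta_n^{a-a'}\zeta_p^{k}\bigr)\quad(a,a'\in A).
\]
We must show that $G_0=mI$. Its diagonal entries are $f(1)=m$.

Let $a\ne a'$. Since $F_{np}$ is Hadamard, $f(\zeta_{np}^{a-a'})=0$. Let $r$
be the order of $\zeta_n^{a-a'}$. As $p\nmid n$, the roots of unity
$\zeta_{np}^{a-a'}$ and $\zeta_n^{a-a'}\zeta_p^k$ both have order $r$ if $p$
divides both $a-a'$ and $k$, and both have order $pr$ if $p$ divides neither.
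Roots of unity of equal order are conjugate over $\Q$, and $f\in\Z[z]$. Hence
\begin{equation}\label{eq:rule}
 (G_k)_{aa'}=0\quad
 \text{if $a\ne a'$ and $p$ divides both or neither of $a-a'$ and $k$.}
\end{equation}

Partition $A$ into its residue classes modulo $p$. Since $p$ divides neither
$1$ nor $2$, the matrices $G_1$ and $G_2$ are block diagonal for this
partition, by~\eqref{eq:rule}. Lemma~\ref{lem:invertible} shows that $F_n$,
and hence $G_2$, is invertible. Thus
\begin{equation}\label{eq:identity}
 G_0=F_n\,DD^{-2}D\,F_n^*=G_1G_2^{-1}G_1
\end{equation}
is block diagonal as well. Inside each block, the off-diagonal entries of
$G_0$ vanish by~\eqref{eq:rule} with $k=0$. So $G_0=mI$.
\end{proof}

\begin{remark}\label{rem:powers}
Although we shall not need this, Theorem~\ref{thm:remove} remains true with
$F_{nq}$ in place of $F_{np}$, for any $q=p^e$ with $e\ge1$. Taking $q$th
powers in the proof of Lemma~\ref{lem:invertible} shows that $F_n$ is
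invertible. With $D=\diag(\zeta_q^\lambda)$, comparison of orders gives
$(G_k)_{aa'}=0$ whenever $a\ne a'$ and $\gcd(a-a',q)=\gcd(k,q)$. Let $s=p^j$
with $0\le j<e$, and suppose that every $G_{ts}$, $t\in\Z$, is block diagonal
for the classes modulo $s$; this is vacuous for $s=1$. The vanishing rule
makes $G_s$ and $G_{2s}$ block diagonal for the classes modulo $ps$, and the
same follows for every $G_{ts}=(G_{2s}G_s^{-1})^{t-1}G_s$. By induction,
$G_0$ is block diagonal for the classes modulo $q$, and the rule with $k=0$
gives $G_0=mI$.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

We begin with the implication (1)$\Rightarrow$(3).

\begin{proposition}[Spectral sets are complete residue systems]
\label{prop:spectral}
If $N$ is square-free and $A\subseteq\Z_N$ is a spectral set with $m$
elements, then $m\mid N$ and the elements of $A$ are distinct modulo $m$.
\end{proposition}
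\begin{proof}
Represent $A$ and a spectrum $\Lambda$ by integers in $\{0,\ldots,N-1\}$, so
that $F_N$ is Hadamard. Put $g=\gcd(N,m)$. We claim that $F_g$ is invertible.
This is clear if $g=N$. Otherwise, as $N$ is square-free,
$N=gp_1\cdots p_\ell$ with primes $p_1>\cdots>p_\ell$ that do not divide $m$.
The primes $p_1,\ldots,p_{\ell-1}$ are odd. Removing them in turn by
Theorem~\ref{thm:remove}, we find that $F_{gp_\ell}$ is Hadamard, and
Lemma~\ref{lem:invertible} gives the claim.

In particular, the rows of $F_g$ are distinct, so the $m$ elements of $A$ are
distinct modulo $g$. Thus $m\le g$. Since $g\mid m$, we have $m=g$, which
proves both assertions.
\end{proof}

For tiles we use Tijdeman's theorem~\cite{Tijdeman}, with the proof given by
Coven and Meyerowitz~\cite[Lemma~3.1]{CM}.

\begin{lemma}[Dilation of tiles]\label{lem:dilation}
If $A\oplus B=\Z_N$ and $p$ is a prime not dividing $m=|A|$, then $|pA|=m$
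and $pA\oplus B=\Z_N$.
\end{lemma}
\begin{proof}
For $S\subseteq\Z_N$ write $S(X)=\sum_{s\in S}X^s$ in the ring
$\mathbb F_p[X]/(X^N-1)$, and let $U=1+X+\cdots+X^{N-1}$. Then $A(X)B(X)=U$
and $A(X)U=mU$, so
\[
 A(X^p)B(X)=A(X)^pB(X)=m^{p-1}U.
\]
No coefficient on the right is zero. Hence $(a,b)\mapsto pa+b$ maps
$A\times B$ onto $\Z_N$, and it is a bijection because $|A||B|=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(3) is Proposition~\ref{prop:spectral}.

Assume (2), say $A\oplus B=\Z_N$. Then $N=m|B|$, and no prime factor of $N/m$
divides $m$, because $N$ is square-free. Lemma~\ref{lem:dilation}, used once
for each of these primes, gives $|(N/m)A|=m$. This says that the elements of
$A$ are distinct modulo $m$, so (3) holds.

Assume (3). Then $A$ meets each coset of $m\Z_N$ exactly once, that is,
$A\oplus m\Z_N=\Z_N$. The character matrix of $A$ and $(N/m)\Z_N$ is
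$(\zeta_m^{aj})_{a\in A,\,0\le j<m}$. Up to the order of its rows, this is
the Fourier matrix of $\Z_m$, which is Hadamard. This proves (1), (2), and
the last sentence of the theorem.
\end{proof}

\end{document}
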